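# Variable-Length Slepian–Wolf Coding Allowing Errors: A General Formula and Its Refinements

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the optimal rate of variable-length (VL) Slepian–Wolf (SW) coding for every general source and every error probability $\varepsilon\in[0,1)$. The formula of Kuzuoka and Watanabe covers $\varepsilon=0$ under uniform integrability; the present one needs no hypothesis. It follows from one-shot bounds that hold at exactly the prescribed error probability and whose logarithmic terms have optimal coefficients. The formula is evaluated for all stationary finite-alphabet sources, and it yields a necessary and sufficient condition for the encoder side-information to be useless. For memoryless sources, the minimum average length is found up to $O(\log n)$, and it contains a term of order $\sqrt{n\log n}$. Finally, the rate region for several encoders is characterized. For $\varepsilon>0$ it depends on the noise stability of the source, even in the memoryless case.

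**Index Terms.** $\varepsilon$ source coding, information-spectrum method, one-shot coding theorem, second-order asymptotics, side-information, Slepian–Wolf coding, variable-length coding.

## I. Introduction

Slepian and Wolf [1] proved that a memoryless source $X$ can be compressed to the rate $H(X|Y)$ even when only the decoder observes $Y$. For non-ergodic sources the picture is richer, because a VL encoder can adapt its rate to what it learns from its own observation. Yang and He [2] studied stationary sources, and Kuzuoka and Watanabe [3] treated general ones. Put
$$Z_n\triangleq\frac1n\log\frac1{P_{X^n|Y^n}(X^n|Y^n)},$$
and let $\bar{\mathsf h}^\eta(x^n)$ be the least $a$ with $\Pr\{nZ_n>a\mid X^n=x^n\}\le\eta$. The main theorem of [3] states that, if $\{Z_n\}$ is uniformly integrable, the optimal rate with vanishing error probability is
$$H_{\mathrm s}(\boldsymbol X|\boldsymbol Y)\triangleq\lim_{\eta\downarrow0}\limsup_{n\to\infty}\frac1n\mathbb E\big[\bar{\mathsf h}^\eta(X^n)\big].\tag{1}$$

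What replaces (1) when the error probability stays positive, or when uniform integrability fails? The first question is posed in [3], together with those of characterizing when the encoder side-information is useless and of treating two encoders. The obstacle is that an error budget can be spread unevenly over the sequences $x^n$, so no single quantile describes the best code. We instead put a price $\lambda$ on an error and let each $x^n$ choose its own length.

### A. Contributions

Our main result (Theorem 3) is that, for every source and every $\varepsilon\in[0,1)$,
$$R^\varepsilon_{SW}(\boldsymbol X|\boldsymbol Y)=\sup_{\lambda\ge0}\Big\{\limsup_{n\to\infty}\mathbb E\Big[\min_{a\ge0}\big(a+\lambda\Pr\{Z_n>a\mid X^n\}\big)\Big]-\lambda\varepsilon\Big\}.\tag{2}$$
Both optimizations are over one real number. We recover (1), correct it for sources that are not uniformly integrable, and evaluate (2) for stationary sources and mixtures. We also derive a necessary and sufficient condition for the encoder side-information to be useless (Theorem 5).

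Second, we prove a one-shot version of (2) for deterministic codes, with no slack in $\varepsilon$ (Theorem 1). Neither coefficient of its logarithmic error terms can be lowered (Theorem 2).

Third, we determine the minimum average length for memoryless sources up to $O(\log n)$ (Theorem 6). Its leading terms are
$$(1-\varepsilon)\Big(nH(X|Y)+\sqrt{V_2\,n\ln n}\Big)-\sqrt{nV_1}\,\phi(Q^{-1}(\varepsilon)),$$
where $V_1$ is the part of the conditional varentropy that the encoder can see and $V_2$ is the rest.

Last, we treat any number of encoders (Theorems 7–9). For two memoryless sources, each with positive entropy given the other and the side-information, the $\varepsilon$-region is $1-\varepsilon$ times the SW region if and only if the sources have a common part.

### B. Related Works

VL coding allowing errors, without side-information, was studied by Han [4], Koga and Yamamoto [5], and Kostina, Polyanskiy and Verdú [6]. With common side-information, the general formula is in [3] and the second-order term is due to Sakai and Tan [7].

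For VL-SW coding, the closest work is [3]. Lemma 1 below is a routine extension of its one-shot arguments, which descend from the fixed-length bounds in [8], [9]. Kuzuoka [10] studied mixed sources with positive error probability. We have not been able to compare with that paper in detail, and we claim no novelty for finite mixtures.

He et al. [11] found the redundancy of VL-SW coding for vanishing error probability, and the variance $V_2$ appears there. Terms of order $\sqrt{n\log n}$, caused by an on–off strategy under an average constraint, are known in channel coding [12], [13]. Theorem 6 exhibits the same mechanism.

For two encoders, fixed-length coding of general and mixed sources is treated in [8], [14], and weak VL coding with linked encoders in [15]. Our encoders are not linked.

### C. Organization of Paper

Section II fixes the notation. Section III gives the one-shot bounds and Section IV the general formula. Sections V, VI and VII deal with the encoder side-information, memoryless sources and several encoders, and Section VIII concludes. The proofs are collected in the appendices.

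## II. Preliminary

### A. Notation

Alphabets are finite or countable, $\log$ has base 2, and $\ln$ is the natural logarithm. For a pair $(X,Y)$ we write $\imath\triangleq\log(1/P_{X|Y}(X|Y))$. A general source $(\boldsymbol X,\boldsymbol Y)=\{(X^n,Y^n)\}_{n\ge1}$ is an arbitrary sequence of such pairs. It is called uniformly integrable if $\{Z_n\}$ is. The standard Gaussian density and upper tail are $\phi$ and $Q$.

### B. Coding problems

An *SW code* consists of a deterministic encoder $\varphi:\mathcal X\to\{0,1\}^*$, whose image is prefix-free, and a decoder $\psi:\{0,1\}^*\times\mathcal Y\to\mathcal X$. The length of $\varphi(x)$ is $\ell(x)$, and $\mathrm P_{\mathrm e}\triangleq\Pr\{\psi(\varphi(X),Y)\ne X\}$. Let $L^\varepsilon(X|Y)$ be the infimum of $\mathbb E[\ell(X)]$ over codes with $\mathrm P_{\mathrm e}\le\varepsilon$.

A rate $R$ is *$\varepsilon$-achievable* if some sequence of codes satisfies
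$$\limsup_{n\to\infty}\mathrm P_{\mathrm e}\le\varepsilon,\qquad\limsup_{n\to\infty}\frac1n\mathbb E[\ell_n(X^n)]\le R.$$
The infimum of such rates is $R^\varepsilon_{SW}(\boldsymbol X|\boldsymbol Y)\in[0,\infty]$.

With *common side-information*, the encoder also sees $y$, and its image must be prefix-free for each $y$. The resulting optimal rate is $R^\varepsilon_{com}(\boldsymbol X|\boldsymbol Y)$.

With $m$ encoders, encoder $i$ maps $X_i^n$ into its own prefix-free set. The decoder sees all $m$ codewords and $Y^n$, and must recover every $X_i^n$. The set of $\varepsilon$-achievable vectors $(R_1,\dots,R_m)\in[0,\infty)^m$ is denoted by $\mathcal R^\varepsilon$.

## III. One-Shot Variable-Length Slepian–Wolf Coding

**Definition 1.** For $\lambda\ge0$ and $\varepsilon\in(0,1)$, let
$$g_\lambda(x)\triangleq\min_{a\ge0}\big(a+\lambda\Pr\{\imath>a\mid X=x\}\big),\qquad G(\lambda)\triangleq\mathbb E[g_\lambda(X)],$$
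$$K^\varepsilon(X|Y)\triangleq\sup_{\lambda\ge0}\{G(\lambda)-\lambda\varepsilon\}.$$

The minimum exists because the tail probability is nonincreasing and right-continuous. Taking $a=0$ gives $g_\lambda\le\lambda$, so every minimizer lies in $[0,\lambda]$. As an average of minima of affine functions with slopes in $[0,1]$, $G$ is concave, nondecreasing and 1-Lipschitz, with $G(0)=0$. If $\imath$ is a function of $X$, then $G(\lambda)=\mathbb E[\min\{\imath,\lambda\}]$.

**Theorem 1 (One-shot coding theorem).** Let $\varepsilon\in(0,1)$, and let $\Lambda>0$ satisfy $G(\Lambda)\le\varepsilon\Lambda-1$. Then the supremum defining $K^\varepsilon$ is attained in $[0,\Lambda]$, and
$$K^\varepsilon(X|Y)-\log\Lambda-1\le L^\varepsilon(X|Y)\le K^\varepsilon(X|Y)+2\log\Lambda+6.\tag{3}$$

**Remark 1.** Such a $\Lambda$ always exists. If $\Pr\{\imath>q\}\le\varepsilon/2$, then $G(\lambda)\le q+\lambda\varepsilon/2$, so $\Lambda=2(q+1)/\varepsilon$ works. If $\imath\le B$ almost surely, then $\Lambda=(B+1)/\varepsilon$ works.

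**Theorem 2 (Tightness).** Fix $\varepsilon\in(0,1)$. Let $k$ be a large power of two, and put $\Lambda=(2k+1)/\varepsilon$. There are three finite sources with $\imath\le2k$ for which, respectively,

- (a) $L^\varepsilon\le K^\varepsilon-(1-\varepsilon)\log\Lambda+O(\log\log\Lambda)$;
- (b) $L^\varepsilon\ge K^\varepsilon+2(1-\varepsilon)\log\Lambda-O(\log\log\Lambda)$;
- (c) $L^\varepsilon\le K^\varepsilon+2$.

The random distribution function $a\mapsto\Pr\{\imath\le a\mid X\}$ has the same law for the sources in (b) and (c).

Since $\varepsilon$ may be small, the coefficients 1 and 2 in (3) cannot be replaced by smaller absolute constants. By (b) and (c), no other functional of the law of the conditional spectrum approximates $L^\varepsilon$ to within $o(\log\Lambda)$.

## IV. General Formula for $\varepsilon$-Variable-Length Slepian–Wolf Coding

### A. General formula

**Definition 2.** For $\lambda\ge0$, let
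$$\Gamma_n(\lambda)\triangleq\mathbb E\Big[\min_{a\ge0}\big(a+\lambda\Pr\{Z_n>a\mid X^n\}\big)\Big],\qquad C_n(\lambda)\triangleq\mathbb E[\min\{Z_n,\lambda\}].$$

**Theorem 3.** For every general source and every $\varepsilon\in[0,1)$,
$$R^\varepsilon_{SW}(\boldsymbol X|\boldsymbol Y)=\sup_{\lambda\ge0}\Big\{\limsup_{n\to\infty}\Gamma_n(\lambda)-\lambda\varepsilon\Big\}.\tag{4}$$
The same formula with $C_n$ in place of $\Gamma_n$ gives $R^\varepsilon_{com}(\boldsymbol X|\boldsymbol Y)$. Both statements remain true when $n$ is restricted to any infinite set.

The formula for $R^\varepsilon_{com}$ is a dual form of [3, Theorem 5]. By (4), $R_{SW}^\varepsilon$ is always convex and right-continuous in $\varepsilon$.

**Corollary 1 (Weak VL-SW coding).** For every general source,
$$R^0_{SW}(\boldsymbol X|\boldsymbol Y)=\lim_{M\to\infty}\lim_{\eta\downarrow0}\limsup_{n\to\infty}\mathbb E\Big[\min\Big\{\frac{\bar{\mathsf h}^\eta(X^n)}n,M\Big\}\Big].\tag{5}$$

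**Remark 2.** Markov's inequality gives $\bar{\mathsf h}^\eta(X^n)/n\le\mathbb E[Z_n|X^n]/\eta$. Hence, for a uniformly integrable source, the truncation in (5) can be removed and we obtain (1).

In general it cannot be removed. Let $Y^n$ be constant. Let $X^n$ be a fixed symbol with probability $1-1/n$, and otherwise uniform on $2^{n^2}$ other symbols. Then $H_{\mathrm s}=1$, whereas $R^0_{SW}=0$.

### B. Stationary and mixed sources

**Theorem 4.** Suppose that the sources are defined on one probability space and that $Z_n\to Z<\infty$ in probability. Then (4) holds with $Z$ in place of $Z_n$ in the definition of $\Gamma_n$. If moreover each $X^n$ is an initial segment of a process $X^\infty$, then
$$R^\varepsilon_{SW}=\sup_{\lambda\ge0}\Big\{\mathbb E\Big[\min_{a\ge0}\big(a+\lambda\Pr\{Z>a\mid X^\infty\}\big)\Big]-\lambda\varepsilon\Big\}.\tag{6}$$

For a stationary finite-alphabet source, let $\theta$ be the random ergodic component. Let $\theta_X$ be its $X$-marginal and $h(\theta)$ its conditional entropy rate of $X$ given $Y$.

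**Corollary 2.** For every stationary finite-alphabet source and every $\varepsilon\in[0,1)$,
$$R^\varepsilon_{SW}=\sup_{\lambda\ge0}\Big\{\mathbb E\Big[\min_{a\ge0}\big(a+\lambda\Pr\{h(\theta)>a\mid\theta_X\}\big)\Big]-\lambda\varepsilon\Big\}.$$

At $\varepsilon=0$ this is the mean of the conditional essential supremum of $h(\theta)$ given $\theta_X$; that case goes back to [2].

As an example, mix two ergodic sources with the same $X$-marginal, rates $h_1<h_2$, and weights $1-\alpha$ and $\alpha$. The inner minimum is $\min\{\lambda,\,h_1+\alpha\lambda,\,h_2\}$. Thus $\varepsilon\mapsto R^\varepsilon_{SW}$ is the lower convex envelope of the points $(0,h_2)$, $(\alpha,h_1)$ and $(1,0)$.

**Remark 3.** Consider a finite mixture $P=\sum_j\alpha_jP_j$ of general sources whose own normalized conditional information densities converge in probability to constants $h_j$. We have $P_j/P\le1/\alpha_j$, and $P_j/P<2^{-n\gamma}$ has $P_j$-probability at most $2^{-n\gamma}$. Applying this to $(X^n,Y^n)$ and to $Y^n$ shows that $Z_n\to h_\Theta$, where $\Theta$ is the component label. So Theorem 4 expresses the rate through the posterior of $\Theta$ given $X^n$, whether or not the marginals can be distinguished.

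## V. When Encoder Side-Information Is Useless

Let $Z_n'$ be a conditionally independent copy of $Z_n$ given $X^n$.

**Condition U.** For every $\gamma\in(0,1)$,
$$\lim_{n\to\infty}\Pr\{\gamma<Z_n<1/\gamma,\ |Z_n-Z_n'|>\gamma\}=0.$$

In words, the encoder can predict $Z_n$ unless $Z_n$ is very small or very large.

**Theorem 5.** For every general source, the following are equivalent:

- (i) Condition U holds.
- (ii) $\Gamma_n(\lambda)-C_n(\lambda)\to0$ for every $\lambda\ge0$.
- (iii) $R^\varepsilon_{SW}=R^\varepsilon_{com}$ for all $\varepsilon\in[0,1)$, along every infinite set of blocklengths.

If the source is uniformly integrable and $H(X^n|Y^n)/n$ converges, they are also equivalent to each of the following:

- (iv) $R^\varepsilon_{SW}=R^\varepsilon_{com}$ for all $\varepsilon\in(0,1)$.
- (v) $R^0_{SW}=R^0_{com}$.

**Remark 4.** Under the additional hypotheses, (v) is the sufficient condition of [3, Theorem 15], which is therefore also necessary. In general, subsequences cannot be omitted from (iii). Interleaving a source with bounded $Z_n$ and a uniform source of larger rate makes the two optimal rates equal, whether or not Condition U holds.

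## VI. Refined Asymptotics for Memoryless Sources

Let $(X^n,Y^n)$ consist of $n$ independent copies of a finite-alphabet pair $(X,Y)$. Put
$$H\triangleq H(X|Y),\qquad V_1\triangleq\operatorname{Var}(\mathbb E[\imath|X]),\qquad V_2\triangleq\mathbb E[\operatorname{Var}(\imath|X)],$$
$$b_n\triangleq\inf_{s\ge0}\big\{\sqrt{nV_2}\,s+nH\,Q(s)\big\}.$$

**Theorem 6.** For every $\varepsilon\in(0,1)$,
$$L^\varepsilon(X^n|Y^n)=(1-\varepsilon)(nH+b_n)-\sqrt{nV_1}\,\phi(Q^{-1}(\varepsilon))+O(\log n),\tag{7}$$
and $b_n=\sqrt{V_2\,n\ln n}+O(\sqrt{n/\ln n})$.

**Remark 5.** With common side-information, the corresponding expansion is [7]
$$(1-\varepsilon)nH-\sqrt{n(V_1+V_2)}\,\phi(Q^{-1}(\varepsilon))+O(\log n).$$
So if $V_2>0$, the lack of encoder side-information costs $(1-\varepsilon+o(1))\sqrt{V_2\,n\ln n}$ bits, although it is invisible in the rate. If $V_2=0$, it costs $O(\log n)$ bits.

## VII. Coding with Several Encoders

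For nonempty $S\subseteq\{1,\dots,m\}$, let
$$Z_{n,S}\triangleq\frac1n\log\frac1{P(X_S^n\mid X_{S^c}^n,Y^n)}.$$

**Theorem 7 (General sources).** Let $\varepsilon\in[0,1)$. Then $(R_1,\dots,R_m)\in\mathcal R^\varepsilon$ if and only if there are nonnegative random variables $A_{n,i}$, each a function of $X_i^n$, such that $\limsup_n\mathbb E[A_{n,i}]\le R_i$ for all $i$ and
$$\liminf_{n\to\infty}\Pr\Big\{\sum_{i\in S}A_{n,i}\ge Z_{n,S}\text{ for all }S\Big\}\ge1-\varepsilon.\tag{8}$$

For a stationary finite-alphabet source, let $\theta_i$ be the $X_i$-marginal of the ergodic component $\theta$. Let $h_S(\theta)$ be the conditional entropy rate of $X_S$ given $(X_{S^c},Y)$ under $\theta$.

**Theorem 8 (Weak coding of stationary sources).** For such a source, $(R_1,\dots,R_m)\in\mathcal R^0$ if and only if there are measurable functions $r_i\ge0$ with $\mathbb E[r_i(\theta_i)]\le R_i$ and
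$$\sum_{i\in S}r_i(\theta_i)\ge h_S(\theta)\quad\text{almost surely, for all }S.$$

For $\varepsilon>0$ a new effect appears, because the encoders must agree on when to give up. Let $m=2$, and let the source be memoryless with finite alphabets. Write
$$h_1=H(X_1|X_2Y),\qquad h_2=H(X_2|X_1Y),\qquad h_{12}=H(X_1X_2|Y).$$
Then $\mathcal R^0=\{r_1\ge h_1,\ r_2\ge h_2,\ r_1+r_2\ge h_{12}\}$ is the SW region. A *common part* [16] is a nonconstant variable $f_1(X_1)$ that equals some $f_2(X_2)$ almost surely. For $p,q\ge0$, define
$$J(p,q)\triangleq\sup_n\max\big\{\Pr\{X_1^n\in\mathcal A,X_2^n\in\mathcal B\}:\ \Pr\{X_1^n\in\mathcal A\}\le p,\ \Pr\{X_2^n\in\mathcal B\}\le q\big\}.$$

**Theorem 9 (Two memoryless sources).** Assume $h_1,h_2>0$ and $\varepsilon\in(0,1)$.

- (a) $\mathcal R^\varepsilon\subseteq(1-\varepsilon)\mathcal R^0$, with equality if and only if $X_1$ and $X_2$ have a common part. Without a common part, no point with $R_1+R_2=(1-\varepsilon)h_{12}$ is achievable.
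- (b) If $X_1$ and $X_2$ are conditionally independent given $Y$, then
$$\mathcal R^\varepsilon=\{(R_1,R_2):J(R_1/h_1,R_2/h_2)\ge1-\varepsilon\}.$$

**Remark 6.** The function $J$ is the maximal joint probability in non-interactive correlation distillation [17]. We know of no closed form for it, even for the doubly symmetric binary source. That source arises in (b) when $X_1$ and $X_2$ are independent noisy copies of a uniform bit $Y$. A closed form for the regions $\mathcal R^\varepsilon$ would therefore determine $J$.

## VIII. Conclusion

We obtained the optimal VL-SW rate for all general sources and all $\varepsilon\in[0,1)$, with sharp one-shot bounds. We also characterized when the encoder side-information is useless, refined the memoryless asymptotics, and treated several encoders. The following problems are not settled here:

- The coefficient of $\log n$ in (7).
- A description of $\mathcal R^\varepsilon$, for $m\ge2$ and $\varepsilon>0$, more explicit than Theorem 7. Theorem 9 shows that this includes a noise-stability problem.
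- VL Wyner–Ziv coding of general sources, which is also raised in [3].

## Appendix A: A Basic Lemma

For a one-shot source $(X_1,\dots,X_m,Y)$ and nonempty $S$, let $\imath_S\triangleq\log(1/P(X_S|X_{S^c},Y))$.

**Lemma 1.**

(a) Every code satisfies, for all $\delta\ge0$,
$$\Pr\Big\{\imath_S>\sum_{i\in S}\ell_i(X_i)+\delta\text{ for some }S\Big\}\le\mathrm P_{\mathrm e}+(2^m-1)2^{-\delta}.$$

(b) Let functions $k_i:\mathcal X_i\to\{0,1,\dots\}$ and an integer $d\ge0$ be given. There are binary strings $f_i(x_i)$ of length $k_i(x_i)+d$, and a decoder observing $Y$ and all pairs $(k_i(X_i),f_i(X_i))$, such that
$$\Pr\Big\{\text{error, and }\imath_S\le\sum_{i\in S}k_i(X_i)\text{ for all }S\Big\}\le(2^m-1)2^{-d}.$$

*Proof.* (a) Fix $S$ and $(x_{S^c},y)$. Distinct correctly decoded values $x_S$ have distinct tuples of codewords. By Kraft's inequality for each encoder, the sum of $2^{-\sum_S\ell_i(x_i)}$ over these values is at most 1. Those with $\imath_S>\sum_S\ell_i+\delta$ therefore have total conditional probability at most $2^{-\delta}$. Average over $(x_{S^c},y)$ and sum over $S$.

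(b) Draw all strings independently and uniformly. The decoder seeks a unique tuple of positive probability that matches the received data and satisfies all the inequalities $\imath_S\le\sum_Sk_i$. Suppose the true tuple satisfies them. At most $2^{\sum_Sk_i}$ candidates differ from it exactly on $S$, since each has conditional probability at least $2^{-\sum_Sk_i}$. Each matches the strings with probability at most $2^{-\sum_Sk_i-d}$. The union bound gives the claim on average, hence for some choice of strings. ∎

## Appendix B: Proofs of Results in Section III

### A. Proof of Theorem 1

By concavity, $G(\lambda)/\lambda$ is nonincreasing. So $G(\lambda)\le\varepsilon\lambda$ for $\lambda\ge\Lambda$, and the supremum is attained in $[0,\Lambda]$. Note also that $\Lambda\ge1/\varepsilon>1$.

*Converse part.* Take $a=\ell(x)+\delta$ in Definition 1. By Lemma 1(a), every code satisfies
$$G(\lambda)\le\mathbb E[\ell(X)]+\delta+\lambda(\mathrm P_{\mathrm e}+2^{-\delta}).\tag{9}$$
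Choosing $\delta=\log\Lambda$ and maximizing over $\lambda\le\Lambda$ gives the lower bound.

*Direct part.* Put $\varepsilon'=\varepsilon-1/\Lambda\ge0$ and fix $\gamma>0$. We first find a function $a:\mathcal X\to[0,\Lambda]$ and a symbol $x^*$ such that
$$\Pr\{\imath>a(X),\ X\ne x^*\}\le\varepsilon',\qquad\mathbb E[a(X)]\le K^\varepsilon+1+\gamma.\tag{10}$$

Let $a_\lambda(x)$ attain $g_\lambda(x)$, and put $e(\lambda)=\Pr\{\imath>a_\lambda(X)\}$. Then $e(\Lambda)\le G(\Lambda)/\Lambda\le\varepsilon'$. If $e(0)\le\varepsilon'$, then $a\equiv0$ satisfies (10). Otherwise, a fine partition of $[0,\Lambda]$ contains points $\lambda_1<\lambda_2\le\lambda_1+\gamma$ with $e(\lambda_1)>\varepsilon'\ge e(\lambda_2)$.

Enumerate $\mathcal X=\{x_1,x_2,\dots\}$. Let $a^{(j)}$ equal $a_{\lambda_1}$ on $x_1,\dots,x_j$ and $a_{\lambda_2}$ elsewhere. The numbers $e_j=\Pr\{\imath>a^{(j)}(X)\}$ start at $e_0=e(\lambda_2)$ and tend to $e(\lambda_1)$. Take the first $j$ with $e_j>\varepsilon'$, and set $a=a^{(j)}$ and $x^*=x_j$.

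Since $a$ agrees with $a^{(j-1)}$ off $x^*$, the first inequality in (10) holds. For every $x$ we have $a(x)+\lambda_1\Pr\{\imath>a(x)|X=x\}\le g_{\lambda_2}(x)$. Hence
$$\mathbb E[a(X)]\le G(\lambda_2)-\lambda_1\varepsilon'\le G(\lambda_2)-\lambda_2\varepsilon+\lambda_2/\Lambda+\gamma\le K^\varepsilon+1+\gamma,$$
which completes (10).

Now apply Lemma 1(b) with $k(x)=\lceil a(x)\rceil$ and $d=\lceil\log\Lambda\rceil$. The encoder sends a fixed-length header that either announces $x^*$ or gives $k(x)$. In the second case it appends $f(x)$. This code is prefix-free, and its error probability is at most $\varepsilon'+2^{-d}\le\varepsilon$.

The header takes at most $\lceil\Lambda\rceil+2\le4\Lambda$ values, so it needs at most $\log\Lambda+3$ bits. The rest has length at most $a(x)+\log\Lambda+2$. The average length is thus at most $K^\varepsilon+2\log\Lambda+6+\gamma$. Let $\gamma\downarrow0$. ∎

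### B. Proof of Theorem 2

*(a)* Let $Y$ be uniform on $\{0,1\}^{k+1}$ and $X=Y\oplus N$, with $N$ independent of $Y$. The bits of $N$ are independent. The first equals 1 with probability $\eta=(\log k)/k$, and the others are uniform.

Given any $x$, we have $\imath\ge k$, and $\imath=k+\log(1/\eta)$ with probability $\eta$. Hence
$$g_\lambda(x)\ge\min\{\lambda,\ k+\lambda\eta,\ k+\log(1/\eta)\}.$$
Taking $\lambda=k+\log(1/\eta)$ gives $K^\varepsilon\ge(1-\varepsilon)(k+\log k-\log\log k)$. On the other hand, send a flag, followed by $x$ itself for $\lceil(1-\varepsilon)2^{k+1}\rceil$ of the symbols. This gives $L^\varepsilon\le(1-\varepsilon)k+3$.

*(b)* We use a variant of Orlitsky's league example [18]. Let $T$ be uniform on $\{k+1,\dots,2k\}$. Given $T=t$, put $M=2^t$, let $\tilde Y$ be a uniformly chosen $M$-subset of $\{1,\dots,M^2\}$, and let $\tilde X$ be uniform on $\tilde Y$. Set $X=(T,\tilde X)$ and $Y=(T,\tilde Y)$.

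Then $\imath=T$, so $G(\lambda)=\mathbb E[\min\{T,\lambda\}]$. The supremum $K^\varepsilon$ is attained at some $\lambda_0\in[k,2k]$. Put
$$w=4\log k+1,\qquad\tau=2\log k-\log w,\qquad\lambda=\lambda_0+\tau\in[k,3k].$$

Fix a code, a codeword $c$ and a level $t$ with $p=\Pr\{\varphi(X)=c|T=t\}>0$. Put $u=Mp$, and let $e$ be the conditional error probability given $(c,t)$. Let $D$ count the elements of $\tilde Y$ that are encoded as $c$. Given $(c,t,\tilde Y)$, the symbol $\tilde X$ is uniform on these elements. Therefore
$$1-e\le\mathbb E[1/D\mid c,t]\le1/u.$$
If $1/k\le u\le2$, then $uM\ge2$ symbols of level $t$ are encoded as $c$, and
$$\Pr\{D=1\mid c,t\}\le\Big(1-\frac{uM-1}{M^2-1}\Big)^{M-1}\le\exp(-u/4).$$
In this range it follows that $e\ge\frac12(1-\exp(-u/4))\ge u/16$.

We claim that
$$\log(1/p)+\lambda e\ge\min\{\lambda,\ t+\log k\}-4.\tag{11}$$
The left side equals $t-\log u+\lambda e$, so the case $u\le1/k$ is clear. For $1/k\le u\le2$, use $\lambda e\ge ku/16\ge\log(ku/16)$. For $2\le u\le M$, the left side is at least $t+\lambda-\log u-\lambda/u$. This is concave in $\log u$, and its endpoint values are $t+\lambda/2-1$ and $\lambda-\lambda/M$. This proves (11).

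Next we assign to each pair $(c,t)$ a charge $\chi\ge0$ such that
$$|c|+\lambda e+\chi\ge\min\{\lambda,\ t+\tau\}-4.$$

- If $|c|>t+2\log k$, take $\chi=0$.
- If $\big||c|-t\big|\le2\log k$, take $\chi=k2^{-|c|}/(wp)$. Then $\chi\ge\log\chi$ and (11) give the inequality.
- If $|c|<t-2\log k$, take $\chi=\lambda/u$. Then $\lambda e+\chi\ge\lambda$.

The pair $(c,t)$ has probability $p/k$. A codeword falls in the second case for at most $w$ levels, so by Kraft's inequality those charges have total mean at most 1. Each level has at most $M/k^2$ codewords in the third case, so those charges have total mean at most $\lambda/k^2\le1$. Consequently
$$\mathbb E[\ell(X)]+\lambda\mathrm P_{\mathrm e}\ge\mathbb E[\min\{\lambda,T+\tau\}]-6=G(\lambda_0)+\tau-6.$$
Thus $L^\varepsilon\ge K^\varepsilon+(1-\varepsilon)\tau-6$.

*(c)* Let $Y$ be constant. For each $t\in\{k+1,\dots,2k\}$, let $X$ have $2^t/k$ symbols of probability $2^{-t}$. As in (b), $\imath$ is a function of $X$ and is uniform on $\{k+1,\dots,2k\}$.

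Select symbols in order of decreasing probability until their mass reaches $1-\varepsilon$, and let $t^*$ be the level of the last one. Send a flag, followed by the Shannon codeword if the symbol is selected. The average length is at most $1+G(t^*)-t^*(\varepsilon-2^{-k-1})\le K^\varepsilon+2$. ∎

## Appendix C: Proofs of Results in Section IV

### A. Proof of Theorem 3

Let $G_n$ be the function $G$ of the pair $(X^n,Y^n)$, so that $\Gamma_n(\lambda)=G_n(n\lambda)/n$. Let $R^*\ge0$ denote the right side of (4).

*Converse part.* By (9) with $\delta=\log n$,
$$\Gamma_n(\lambda)\le\frac1n\mathbb E[\ell_n(X^n)]+\frac{\log n}n+\lambda\Big(\mathrm P_{\mathrm e}+\frac1n\Big).$$
Hence every $\varepsilon$-achievable $R$ satisfies $\limsup_n\Gamma_n(\lambda)\le R+\lambda\varepsilon$ for all $\lambda$. That is, $R\ge R^*$.

*Direct part.* Assume $R^*<\infty$. Fix $\delta\in(0,1-\varepsilon)$ and put $\Lambda_0=(R^*+2)/\delta$. For large $n$,
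$$\Gamma_n(\Lambda_0)\le R^*+\varepsilon\Lambda_0+1=(\varepsilon+\delta)\Lambda_0-1.$$
So Theorem 1 applies with error probability $\varepsilon+\delta$ and $\Lambda=n\Lambda_0$. It gives
$$\frac1nL^{\varepsilon+\delta}(X^n|Y^n)\le\max_{0\le\lambda\le\Lambda_0}\{\Gamma_n(\lambda)-\lambda\varepsilon\}+\frac{2\log(n\Lambda_0)+6}n.$$
The functions in braces are 1-Lipschitz, so the maximum can be approximated on a finite grid, uniformly in $n$. Its limit superior is therefore at most $R^*$. Letting $\delta$ decrease to 0 sufficiently slowly with $n$ shows that $R^*$ is $\varepsilon$-achievable.

*Common side-information.* Regard $(X^n,Y^n)$ as the source and $Y^n$ as the side-information. The information density is still $nZ_n$, and it is now a function of the source. Hence $\Gamma_n$ becomes $C_n$.

An SW code for this source yields a code with common side-information. Conversely, the proof of Lemma 1(a) uses Kraft's inequality only among codewords that occur with one fixed $y$. The converse part therefore covers all codes with common side-information.

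Nothing above changes if $n$ runs through an infinite subset. ∎

### B. Proof of Corollary 1

Let $\zeta=\bar{\mathsf h}^\eta(x^n)/n$, and let $g$ be the inner minimum in $\Gamma_n(\lambda)$ at $x^n$. The choices $a=\zeta$ and $a=0$ bound $g$ from above. Every $a<\zeta$ has tail probability greater than $\eta$. Thus
$$\min\{\zeta,\lambda\eta\}\le g\le\min\{\zeta,\lambda\}+\lambda\eta.$$
Let $W(\eta,M)$ denote the limit superior in (5). It increases as $\eta$ decreases and as $M$ increases. We obtain
$$W(\eta,\lambda\eta)\le\limsup_n\Gamma_n(\lambda)\le W(\eta,\lambda)+\lambda\eta.$$
Hence $\sup_{\eta,M}W=\sup_\lambda\limsup_n\Gamma_n(\lambda)$, which is $R^0_{SW}$ by Theorem 3. ∎

### C. Proofs of Theorem 4 and Corollary 2

Fix $\lambda$. For a random variable $Z\ge0$ and a $\sigma$-field $\mathcal F$, put
$$\Psi(Z|\mathcal F)\triangleq\mathbb E\Big[\min_{a\ge0}\big(a+\lambda\Pr\{Z>a|\mathcal F\}\big)\Big]=\inf_A\big(\mathbb E[A]+\lambda\Pr\{Z>A\}\big).$$
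The infimum is over $\mathcal F$-measurable $A\ge0$, and one may assume $A\le\lambda$. The two expressions agree because, by right-continuity, near-minimizers can be chosen rational, and hence measurably.

Replacing $A$ by $A+\gamma$ shows that
$$|\Psi(Z|\mathcal F)-\Psi(Z_n|\mathcal F)|\le\gamma+\lambda\Pr\{|Z-Z_n|>\gamma\}.$$
With $\mathcal F=\sigma(X^n)$, this proves the first assertion.

Now let $\mathcal F_n=\sigma(X^n)$ increase to $\mathcal F=\sigma(X^\infty)$. Clearly $\Psi(Z|\mathcal F_n)\ge\Psi(Z|\mathcal F)$. Given a bounded $\mathcal F$-measurable $A$, the variables $\mathbb E[A|\mathcal F_n]+\gamma$ converge almost surely to $A+\gamma$. Using them gives $\limsup_n\Psi(Z|\mathcal F_n)\le\Psi(Z|\mathcal F)+\gamma$. This proves (6).

For the corollary we use the ergodic decomposition and the entropy ergodic theorem [19, Ch. 3]. Given $\theta$, a stationary finite-alphabet process has the ergodic law $\theta$. For each of its subprocesses $U$, the quantity $-\frac1n\log P(U^n)$ converges almost surely to the entropy rate of $U$ under $\theta$. Hence $Z_n\to h(\theta)$.

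The marginal $\theta_X$ is almost surely determined by the empirical frequencies of $X^\infty$. Given $\theta$, the law of $X^\infty$ is $\theta_X$. Therefore $\Pr\{h(\theta)>a|X^\infty\}=\Pr\{h(\theta)>a|\theta_X\}$, and (6) applies. ∎

## Appendix D: Proof of Theorem 5

Put $\rho_\lambda(a,z)=a+\lambda\mathbf 1[z>a]-\min\{z,\lambda\}$, which is nonnegative for $a,z\ge0$. Then
$$\Delta_n(\lambda)\triangleq\Gamma_n(\lambda)-C_n(\lambda)=\min_A\mathbb E[\rho_\lambda(A,Z_n)],$$
where $A\ge0$ is a function of $X^n$. Allowing $A$ to be conditionally independent of $Z_n$ given $X^n$ does not lower this minimum.

*(i) ⇒ (ii).* Fix $\lambda>0$ and $\gamma<\min\{1,1/\lambda\}$. Let $A=Z_n'+\gamma$ if $\gamma<Z_n'\le\lambda$, and $A=2\gamma$ otherwise. By Condition U and symmetry, with probability tending to one we have $|Z_n-Z_n'|\le\gamma$ whenever either variable lies in $(\gamma,1/\gamma)$. On this event there are three cases.

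- If $\gamma<Z'_n\le\lambda$, then $Z_n\le A$ and $\rho_\lambda\le2\gamma$.
- Otherwise, if $Z_n\le2\gamma$ or $Z_n\ge\lambda$, then $\rho_\lambda\le2\gamma$.
- In the remaining case $Z'_n>\gamma$, so $Z_n'>\lambda$. Then $Z_n>\lambda-\gamma$ and $\rho_\lambda\le3\gamma$.

Since $\rho_\lambda\le2\lambda+2\gamma$ always, $\limsup_n\Delta_n(\lambda)\le3\gamma$. Let $\gamma\downarrow0$.

*(ii) ⇒ (i).* Let $\gamma\in(0,1)$ and $\lambda\ge2/\gamma$. Suppose that $\gamma<z<1/\gamma$ and that $\rho_\lambda(a,z)$ and $\rho_\lambda(a,z')$ are both less than $\gamma/2$.

If $z>a$, then $\rho_\lambda(a,z)\ge\lambda-z>\gamma$. So $z\le a<z+\gamma/2$, and in particular $\gamma<a<\lambda$. If $z'>a$, then $\rho_\lambda(a,z')\ge a>\gamma$. So $z'\le a<z'+\gamma/2$, and hence $|z-z'|<\gamma$. Applying Markov's inequality with the optimal $A$, we get
$$\Pr\{\gamma<Z_n<1/\gamma,\ |Z_n-Z_n'|>\gamma\}\le4\Delta_n(\lambda)/\gamma.\tag{12}$$

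*(ii) ⇒ (iii).* This is immediate from Theorem 3.

*(iii) ⇒ (ii).* Suppose that $\Delta_n(\lambda_0)\ge c>0$ along a subsequence. The functions $C_n$ are 1-Lipschitz and vanish at 0, so along a further subsequence they converge pointwise to a concave nondecreasing function $C$.

Let $\varepsilon\in[0,1]$ be a supergradient of $C$ at $\lambda_0$. If $\varepsilon=1$, then $C(\lambda_0)\ge\lambda_0$, which contradicts $C_n(\lambda_0)+c\le\Gamma_n(\lambda_0)\le\lambda_0$. So $\varepsilon<1$. Along this subsequence, Theorem 3 gives
$$R^\varepsilon_{com}=C(\lambda_0)-\lambda_0\varepsilon\le R^\varepsilon_{SW}-c,$$
and (iii) fails.

*The additional equivalences.* Clearly (iii) implies (iv), and (iv) implies (v) by right-continuity at $\varepsilon=0$. Let $H_\infty=\lim_n\mathbb E[Z_n]$. Uniform integrability gives $R^0_{com}=H_\infty$, and also $\liminf_nC_n(\lambda)\to H_\infty$ as $\lambda\to\infty$. Under (v), $\limsup_n\Gamma_n(\lambda)\le H_\infty$ for every $\lambda$. So $\limsup_n\Delta_n(\lambda)\to0$ as $\lambda\to\infty$, and (12) yields (i). ∎

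## Appendix E: Proof of Theorem 6

We use two classical results.

**(F1) Cramér-type estimate** [20], [21, Ch. VIII]. Let $\xi_1,\dots,\xi_n$ be independent and centered, with $|\xi_j|\le B$ and total variance $\sigma^2\ge cn$. For large $n$, uniformly in $0\le s\le n^{1/6}$,
$$\Pr\Big\{\sum_j\xi_j>\sigma s\Big\}=Q(s)\Big(1+O\Big(\frac{1+s^3}{\sqrt n}\Big)\Big),$$
with a constant depending only on $B$ and $c$.

**(F2) Mean central limit theorem** [22]. Replacing a sum of $n$ bounded i.i.d. variables by a Gaussian with the same mean and variance changes the expectation of a 1-Lipschitz function by $O(1)$. The bound is uniform in $n$ and in the function.

Let $B$ bound the single-letter density $\imath$. By Theorem 1 with $\Lambda=(nB+1)/\varepsilon$, it suffices to evaluate $K^\varepsilon=\max_{\lambda\le\Lambda}\{G_n(\lambda)-\lambda\varepsilon\}$.

Let $\mu$ and $\sigma^2$ be the conditional mean and variance of $nZ_n$ given $X^n$. Both are sums of bounded i.i.d. variables. Moreover $\mathbb E[\mu]=nH$, $\operatorname{Var}(\mu)=nV_1$, and $\mathbb E[\sigma^2]=\sigma_0^2\triangleq nV_2$.

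For a standard Gaussian $N$, the function $c\mapsto\mathbb E[\min\{c,N\}]-c\beta$ has maximum $-\phi(Q^{-1}(\beta))$, attained at $c=Q^{-1}(\beta)$. By (F2), uniformly in $v\in\mathbb R$ and $\beta\in(0,1)$,
$$\sup_{c\in\mathbb R}\big\{\mathbb E[\min\{c,\mu+v\}]-c\beta\big\}=(1-\beta)(nH+v)-\sqrt{nV_1}\,\phi(Q^{-1}(\beta))+O(1).\tag{13}$$
This value is attained within $O(1)$ at $c=nH+v+\sqrt{nV_1}\,Q^{-1}(\beta)$.

If $V_2=0$, then $b_n=0$ and $g_\lambda=\min\{\lambda,\mu\}$, so (13) finishes the proof. Negative $c$ play no role, since $\mu\ge0$.

Assume now $V_2>0$, so that $H>0$. The convex problem defining $b_n$ is solved, for large $n$, by
$$t=\sqrt{\ln\frac{nH^2}{2\pi V_2}},\qquad\text{for which}\qquad\phi(t)=\frac{\sigma_0}{nH}.$$
Put $\eta=Q(t)\le\phi(t)/t$. Then $b_n=\sigma_0t+nH\eta$ and $nH\eta\le\sigma_0/t$. This proves the stated expansion of $b_n$.

Call $x^n$ *typical* if $|\sigma^2-\sigma_0^2|\le B^2\sqrt{n\ln n}$. By Hoeffding's inequality, the other sequences have probability at most $2n^{-2}$. They affect $G_n(\lambda)$ by $o(1)$ when $\lambda=O(n)$. For typical $x^n$ we have $\sigma=\sigma_0+O(t)$. By (F1),
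$$F(s)\triangleq\Pr\{nZ_n>\mu+\sigma s\mid x^n\}\in\big[(1-\kappa)Q(s),\,(1+\kappa)Q(s)\big],\qquad0\le s\le2t,$$
where $\kappa=O(t^3/\sqrt n)$ does not depend on $x^n$.

*Upper bound.* Let $\lambda\le\Lambda$. Try $a=0$ and $a=\mu+\sigma t$. Since $\lambda\eta\kappa=O(t^2)$, every typical $x^n$ satisfies
$$g_\lambda(x^n)\le\min\{\lambda,\ \mu+\sigma_0t+\lambda\eta\}+O(\log n).$$
Put $c=\lambda(1-\eta)$ and $\beta=(\varepsilon-\eta)/(1-\eta)$. Then
$$G_n(\lambda)-\lambda\varepsilon\le\mathbb E[\min\{c,\mu+\sigma_0t\}]-c\beta+O(\log n).$$
Apply (13). Because $1-\beta=(1-\varepsilon)/(1-\eta)$ and $\eta=O(1/(t\sqrt n))$, we have
$$(1-\beta)(nH+\sigma_0t)=(1-\varepsilon)(nH+b_n)+O(1),\qquad\sqrt n\,|\beta-\varepsilon|=O(1).$$
This gives the upper bound in (7).

*Lower bound.* Take $\lambda=nH+b_n+\sqrt{nV_1}\,Q^{-1}(\varepsilon)$, which is at least $nH$ for large $n$. By (13) with $v=b_n$ and $\beta=\varepsilon$, it suffices to show that
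$$a+\lambda F(s)\ge\min\{\lambda,\mu+b_n\}-O(\log n)$$
for every typical $x^n$ and every $a=\mu+\sigma s\ge0$. We distinguish four ranges, with $n$ large.

1. If $s\ge2t$, then $a\ge\mu+2\sigma t\ge\mu+b_n$.

2. If $0\le s\le2t$, then $a+\lambda F(s)\ge\mu+\sigma_0s+(1-\kappa)nHQ(s)-O(\log n)$. The function $\sigma_0s+(1-\kappa)nHQ(s)$ is minimized over $s\ge0$ at the point $t'\sim t$ where $(1-\kappa)nH\phi(t')=\sigma_0$. Its minimum is at least
$$b_n-\kappa nHQ(t')\ge b_n-\frac{\kappa\sigma_0}{(1-\kappa)t'}=b_n-O(\log n).$$

3. If $-n^{1/4}\le s<0$, then $F(s)\ge F(0)\ge1/3$. So $a+\lambda F(s)\ge\mu-O(n^{3/4})+nH/3\ge\mu+b_n$.

4. If $s<-n^{1/4}$, Hoeffding's inequality gives $F(s)\ge1-\exp(-\Omega(\sqrt n))$. Since $a\ge0$, we get $a+\lambda F(s)\ge\lambda-o(1)$.

This completes the proof. ∎

## Appendix F: Proofs of Results in Section VII

### A. Proof of Theorem 7

Given a sequence of codes, put $A_{n,i}=(\ell_{n,i}(X_i^n)+\log n)/n$. Lemma 1(a) with $\delta=\log n$ gives (8), and the conditions on the means are clear.

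Conversely, given the $A_{n,i}$, apply Lemma 1(b) with $k_i=\lceil nA_{n,i}\rceil$ and $d=\lceil\log n\rceil$. Encoder $i$ sends $k_i+1$ with the Elias code [23], using at most $2\log(k_i+1)+1$ bits, and then sends $f_i$. By Jensen's inequality, its average length is at most $n\mathbb E[A_{n,i}]+O(\log n)$. By (8), the limit superior of the error probability is at most $\varepsilon$. ∎

### B. Proof of Theorem 8

As in Appendix C, $Z_{n,S}\to h_S(\theta)$ almost surely, and $\theta_i$ is a function of $X_i^\infty$.

Given the functions $r_i$, put $A_{n,i}=\mathbb E[r_i(\theta_i)|X_i^n]+\gamma_n$. The conditional expectations converge almost surely to $r_i(\theta_i)$. Hence (8) holds with $\varepsilon=0$ if $\gamma_n\downarrow0$ sufficiently slowly.

Conversely, take $A_{n,i}$ from Theorem 7. Truncate them at $\sum_j\log|\mathcal X_j|$, which bounds every $h_S(\theta)$. By (8) and bounded convergence, the truncated variables satisfy
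$$\mathbb E\Big[\Big(h_S(\theta)-\sum_{i\in S}A_{n,i}\Big)^+\Big]\to0.\tag{14}$$
The variable $\mathbb E[A_{n,i}|\theta]$ is bounded and depends only on $\theta_i$. Along a subsequence, these variables converge weakly in $L^2$, for every $i$, to functions $r_i(\theta_i)\ge0$ with $\mathbb E[r_i(\theta_i)]\le R_i$.

By (14), $h_S(\theta)-\sum_Sr_i(\theta_i)$ has a nonpositive integral over every event determined by $\theta$. It is therefore nonpositive almost surely. ∎

### C. Proof of Theorem 9

Choose $\gamma_n\downarrow0$ so slowly that, with probability tending to one, each of the three variables $Z_{n,S}$ is within $\gamma_n$ of its mean.

Let $(R_1,R_2)\in\mathcal R^\varepsilon$, and take $A_{n,i}$ from Theorem 7. Let $\mathcal E_n$ be the event that
$$A_{n,1}\ge h_1-\gamma_n,\qquad A_{n,2}\ge h_2-\gamma_n,\qquad A_{n,1}+A_{n,2}\ge h_{12}-\gamma_n.$$
Then $\liminf_n\Pr(\mathcal E_n)\ge1-\varepsilon$. The event $\mathcal E_{n,i}=\{A_{n,i}\ge h_i-\gamma_n\}$ contains $\mathcal E_n$ and depends only on $X_i^n$.

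*(a)* Integrating the three inequalities over $\mathcal E_n$ gives $(R_1,R_2)\in(1-\varepsilon)\mathcal R^0$.

Suppose there is a common part $U$. The atoms of $U^n$ have vanishing mass, so some event determined by $U^n$ has probability tending to $1-\varepsilon$. Both encoders can recognize this event. For $(r_1,r_2)\in\mathcal R^0$, let $A_{n,i}$ equal $r_i+\gamma_n$ on it and 0 elsewhere. Theorem 7 shows that $(1-\varepsilon)(r_1,r_2)$ is achievable.

Now suppose that an achievable pair has $R_1+R_2=(1-\varepsilon)h_{12}$. The region $(1-\varepsilon)\mathcal R^0$ contains pairs with this sum, because $h_{12}\ge h_1+h_2$. Since
$$\mathbb E[(A_{n,1}+A_{n,2})\mathbf 1_{\mathcal E_n}]\ge(h_{12}-\gamma_n)\Pr(\mathcal E_n),$$
we must have $\Pr(\mathcal E_n)\to1-\varepsilon$ and $\mathbb E[A_{n,i}\mathbf 1_{\mathcal E_n^c}]\to0$. Markov's inequality then gives $\Pr(\mathcal E_{n,i}\setminus\mathcal E_n)\to0$. As $0<\varepsilon<1$, the correlation coefficient of the indicators of $\mathcal E_{n,1}$ and $\mathcal E_{n,2}$ tends to 1.

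Witsenhausen [24] proved that, for a finite-alphabet pair without a common part, the correlation coefficient of a function of $X_1^n$ and a function of $X_2^n$ is bounded by a constant less than 1, independent of $n$. So a common part exists.

*(b)* Here $h_{12}=h_1+h_2$. The maximum in the definition of $J$ is nondecreasing in $n$, because coordinates can be ignored. Suppose $J(R_1/h_1,R_2/h_2)\ge1-\varepsilon$, and take maximizing sets for each $n$. Let $A_{n,i}$ equal $h_i+\gamma_n$ on the $i$th set and 0 elsewhere. Theorem 7 gives achievability.

Conversely, Markov's inequality gives $\Pr(\mathcal E_{n,i})\le R_i/h_i+o(1)$. Hence
$$J(R_1/h_1+\gamma,\ R_2/h_2+\gamma)\ge1-\varepsilon\qquad\text{for all }\gamma>0.$$
It remains to note that $J(p+\gamma,q+\gamma)\le J(p,q)+2\gamma$. Indeed, each $X_i$ is nonconstant, so at a larger blocklength all atoms are arbitrarily small. We can then delete mass at most $\gamma+o(1)$ from each set to meet the constraints $p$ and $q$. Letting $\gamma\downarrow0$ completes the proof. ∎

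## References

[1] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, 1973.

[2] E.-H. Yang and D.-K. He, "Interactive encoding and decoding for one way learning: Near lossless recovery with side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 56, no. 4, 2010.

[3] S. Kuzuoka and S. Watanabe, "An information-spectrum approach to weak variable-length source coding with side-information," *IEEE Trans. Inf. Theory*, vol. 61, no. 6, 2015. Theorem numbers refer to arXiv:1401.3809.

[4] T. S. Han, "Weak variable-length source coding," *IEEE Trans. Inf. Theory*, vol. 46, no. 4, 2000.

[5] H. Koga and H. Yamamoto, "Asymptotic properties on codeword lengths of an optimal FV code for general sources," *IEEE Trans. Inf. Theory*, vol. 51, no. 4, 2005.

[6] V. Kostina, Y. Polyanskiy, and S. Verdú, "Variable-length compression allowing errors," *IEEE Trans. Inf. Theory*, vol. 61, no. 8, 2015.

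[7] Y. Sakai and V. Y. F. Tan, "Variable-length source dispersions differ under maximum and average error criteria," *IEEE Trans. Inf. Theory*, vol. 66, no. 12, 2020.

[8] S. Miyake and F. Kanaya, "Coding theorems on correlated general sources," *IEICE Trans. Fundamentals*, vol. E78-A, no. 9, 1995.

[9] T. S. Han, *Information-Spectrum Methods in Information Theory*. Springer, 2002.

[10] S. Kuzuoka, "Variable-length coding for mixed sources with side information allowing decoding errors," in *Proc. ISITA*, 2016, pp. 161–165.

[11] D.-K. He, L. A. Lastras-Montaño, E.-H. Yang, A. Jagmohan, and J. Chen, "On the redundancy of Slepian–Wolf coding," *IEEE Trans. Inf. Theory*, vol. 55, no. 12, 2009.

[12] W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, "Optimum power control at finite blocklength," *IEEE Trans. Inf. Theory*, vol. 61, no. 9, 2015.

[13] R. C. Yavas, V. Kostina, and M. Effros, "Variable-length sparse feedback codes for point-to-point, multiple access, and random access channels," *IEEE Trans. Inf. Theory*, vol. 70, 2024.

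[14] R. Nomura and T. S. Han, "Second-order Slepian-Wolf coding theorems for non-mixed and mixed sources," arXiv:1207.2505.

[15] A. Kimura and T. Uyematsu, "Weak variable-length Slepian-Wolf coding with linked encoders for mixed sources," *IEEE Trans. Inf. Theory*, vol. 50, no. 1, 2004.

[16] P. Gács and J. Körner, "Common information is far less than mutual information," *Probl. Control Inf. Theory*, vol. 2, 1973.

[17] L. Yu and V. Y. F. Tan, "Common information, noise stability, and their extensions," *Found. Trends Commun. Inf. Theory*, vol. 19, 2022.

[18] A. Orlitsky, "Worst-case interactive communication I: Two messages are almost optimal," *IEEE Trans. Inf. Theory*, vol. 36, no. 5, 1990.

[19] R. M. Gray, *Entropy and Information Theory*. Springer, 1990.

[20] W. Feller, "Generalization of a probability limit theorem of Cramér," *Trans. Amer. Math. Soc.*, vol. 54, 1943.

[21] V. V. Petrov, *Sums of Independent Random Variables*. Springer, 1975.

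[22] L. Goldstein, "Bounds on the constant in the mean central limit theorem," *Ann. Probab.*, vol. 38, no. 4, 2010.

[23] P. Elias, "Universal codeword sets and representations of the integers," *IEEE Trans. Inf. Theory*, vol. 21, no. 2, 1975.

[24] H. S. Witsenhausen, "On sequences of pairs of dependent random variables," *SIAM J. Appl. Math.*, vol. 28, no. 1, 1975.
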